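# Sustaining magnetic flux on the baryon vertex

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The static baryon vertex with instantonic magnetic flux does not solve the Born-Infeld equations. We construct an exact magnetised vertex, on $S^5$ or any Sasaki-Einstein space, in which the flux is sustained by rotating the fundamental strings. The known bound $q\le3$ on the number $n^2=q\,g_sN/8\pi$ of dissolved D-strings is lowered to $q\le1$ for an arbitrary flux profile, and to the optimal value $q\le4\sqrt6-9\simeq0.798$ for self-dual flux. With all bosonic fluctuations included, the new vertex is linearly stable exactly for $q_-\le q\le q_+$, where $0.25<q_-<0.32$ and $0.37<q_+<0.43$. In particular, the spherical vertex without flux is unstable, and flux can stabilise it.

## 1 Introduction

In the AdS/CFT correspondence [1], an external quark is the end of a fundamental string on the boundary of $AdS_5$, and a meson is a string hanging between two boundary points [2]. A baryon needs a further object, a D5-brane wrapped on the $S^5$ [3]. The five-form flux induces $N$ units of Born-Infeld (BI) charge on this brane, which are cancelled by $N$ strings running to the boundary. When the endpoints are spread uniformly over the sphere the brane stays undeformed, and a balance of forces fixes the size and energy of the baryon [4].

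Janssen, Lozano and Rodríguez-Gómez [5, 6] added to this vertex a magnetic field proportional to the Kähler form of the $CP^2$ base of $S^5$. The field dissolves $n^2$ D-strings, and they found that the fundamental strings can hold the brane only if
$$q\equiv\frac{8\pi n^2}{g_sN}\le3 .\tag{1}$$
Sfetsos and Siampos [7] lowered this numerically to $q\lesssim1.15$ by requiring stability under a class of fluctuations. Giataganas, Lozano, Picos and Siampos [8] extended both results to Sasaki-Einstein spaces. All these works keep the strings at rest.

We use the same probe description, at large $N$ and large $\lambda=L^4/\alpha'^2$. The background is
$$ds^2=L^2\Big[u^2(-dt^2+d\vec x^{\,2})+\frac{du^2}{u^2}+g\Big],$$
where $g$ is an Einstein metric with ${\rm Ric}=4g$ on a compact five-manifold $X$. Measuring the BI vector in units of $L^2/2\pi\alpha'$, and the action in units of $N\sqrt\lambda/2\pi$, we have
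$$S=-\int dt\,\Big\langle\frac{\sqrt{-\det(G+F)}}{4\sqrt{\det g}}+A_t\Big\rangle+\Big\langle\!\!\Big\langle\int_{\rm end}A-\int d^2\sigma\sqrt{-\det\gamma}\Big\rangle\!\!\Big\rangle .\tag{2}$$
Here $G$ and $\gamma$ are the induced metrics of the brane and the strings. Single brackets denote the average over $X$, and double brackets the average over the strings, which are treated as a continuum. We have omitted the Chern-Simons coupling to the $AdS_5$ part of $C^{(4)}$. It is cubic in $d\vec x$, so it affects neither our solutions nor their linear fluctuations.

At each point a magnetic field has two skew eigenvalues $f_1,f_2\ge0$. We write
$$|F|^2=f_1^2+f_2^2,\qquad p=f_1f_2,\qquad W=\sqrt{\det(1+F)}=\sqrt{1+|F|^2+p^2},\qquad q=\langle p\rangle .$$
The density of dissolved D-strings is proportional to $p=\frac12|F\wedge F|$. On $S^5$ their total length is $2\pi Ln^2$ with $n^2=\lambda q/32\pi^2$, so this $q$ is the one in (1).

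We will show that the flux of [5] needs a current to sustain it, and that the string endpoints can supply this current. This gives an exact solution (section 2) and stronger bounds, valid also for inhomogeneous flux (section 3). We then determine for which fluxes the solution is linearly stable (sections 4 and 5).

## 2 A rotating baryon vertex

Consider a D5-brane at rest at $u=u_0$, $\vec x=0$, with a smooth, time-independent and purely magnetic field $F=dA$. We take $A$ to be globally defined, which on $S^5$ is no restriction. The $A_t$ equation says that the endpoints have uniform density. Let $v(y)$ be the mean of their velocities $\dot y/u_0$ at the point $y\in X$. The spatial components of $A$ then obey Ampère's law,
$$d^\dagger H=4v,\qquad H=\frac{\partial W}{\partial F}.\tag{3}$$
Contracting with $A$ and integrating gives
$$\langle F\cdot H\rangle=4\langle v\cdot A\rangle,\qquad F\cdot H=\frac{|F|^2+2p^2}{W}.\tag{4}$$
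Hence $v=0$ implies $F=0$. **With the strings at rest, such a vertex carries no magnetic flux.**

To see what goes wrong with the static Ansatz, let $X$ be Sasaki-Einstein, with unit Reeb vector $\xi$, dual one-form $\eta$ and transverse Kähler form $J=\frac12d\eta$. On $S^5$, $\xi$ generates the Hopf fibre. We have $\iota_\xi J=0$, and $d^\dagger J=4\eta$ because $\xi$ is a Killing vector. The flux of [5, 8] is
$$A=\tfrac12f\eta,\qquad F=H=fJ,\qquad W=1+f^2,\qquad q=f^2 .$$
Self-duality makes the components of $d^\dagger H=4f\eta$ along the base vanish, but not the component along the fibre. It was noted in [6] that this flux is not topological and might be only metastable. We see that the static configuration is not even an equilibrium.

Equation (3) also provides the cure. It holds if every endpoint circulates along $\xi$ with $v=f\xi$, that is, with angular velocity
$$\omega=fu_0 .\tag{5}$$
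The endpoints then feel no Lorentz force, since $\iota_\xi F=0$. The orbits of $\xi$ are geodesics, so each string can rotate rigidly without bending in $X$.

We label the strings by $(y,\hat n)\in X\times S^2$, with the uniform product measure. The string $(y,\hat n)$ has the profile $\vec x=r(u)\hat n$, with $r(u_0)=0$ and $r(\infty)=\ell$. The quarks thus form a spherical shell of radius $\ell$, as in [4, 7]. The Lagrangian of one string and its first integral are
$$-\int du\sqrt{(1-\omega^2/u^2)(1+u^4r'^2)},\qquad r'=\frac{P}{u^2\mathcal R},\qquad \mathcal R=\sqrt{u^4-\omega^2u^2-P^2}.\tag{6}$$
This profile was found for a meson by Tseytlin and Zarembo [9].

The string pulls on the brane with force $P\hat n$ along $\vec x$, which averages to zero at each $y$. Along $u$ it pulls with force $\mathcal R(u_0)/u_0^2$, which must equal the weight $W/4$ of the brane. Writing $P=\beta u_0^2$ and using (5), we find
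$$c\equiv\frac{1+q}4=\sqrt{1-q-\beta^2},\qquad\text{so that}\qquad\beta^2=\frac{15-18q-q^2}{16}.\tag{7}$$
All equations of motion of (2) now hold. The worldsheets are timelike because $u_0>\omega$, and they reach the boundary because $\mathcal R$ increases with $u$. **We have therefore obtained an exact magnetised vertex for every**
$$0\le q\le q_*=4\sqrt6-9 .\tag{8}$$

Its properties are expressed through
$$K_m=\int_0^1\frac{z^m\,dz}{\sqrt\Delta},\qquad\Delta=1-qz^2-\beta^2z^4,\qquad z=u_0/u .$$
The size follows from (6). The energy is $cu_0+\int u^2du/\mathcal R$, from which we subtract the mass $\int_0^\infty du$ of a static quark. The R-charge $Q$ conjugate to $\xi$ receives $A_\xi=f/2$ from the endpoint and $\omega\int du/\mathcal R$ from the rest of the string. Using $(\sqrt\Delta/z)'=-(1+\beta^2z^4)/(z^2\sqrt\Delta)$ and restoring units,
$$\ell=\frac{\beta K_2}{u_0},\qquad E=-\frac{N\sqrt\lambda}{2\pi}\,\frac{\beta^3K_2^2}{\ell},\qquad Q=\frac{N\sqrt\lambda}{2\pi}\sqrt q\,\Big(\frac12+K_0\Big).\tag{9}$$
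At $q=0$ these reduce to the results of [4].

By (19) below, $d\ln Q/dq\ge\frac1{2q}-\frac1{1+q}>0$. So (8) is equivalent to
$$Q\le\frac{N\sqrt\lambda}{2\pi}\Big(\tfrac12\sqrt{q_*}+\arcsin\sqrt{q_*}\Big).$$
This realises, on the string side, the suggestion of [5] that the bound on the flux is a bound on R-charge.

## 3 A sharper bound on the magnetic flux

One may ask whether an inhomogeneous flux, or some other motion of the strings, could evade (8). We therefore return to the general setting of (3). The space $X$ is now any Einstein manifold, $F=dA$ is arbitrary, and the strings and quarks may move in any way.

Displacing a string endpoint changes the Nambu-Goto action by the proper-time integral of $\nu\cdot\delta X$. Here $\nu$ is the unit vector tangent to the worldsheet and normal to its edge. Both $\nu$ and $\partial_u$ lie in the Euclidean space orthogonal to the worldline of the endpoint. An endpoint of speed $|v_e|$ therefore exerts a force of at most $\sqrt{1-|v_e|^2}$ along $u$. This is a concave function of $v_e$, so the $u$ equation of the brane implies, at every point,
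$$\frac W4\le\sqrt{1-|v|^2}.\tag{10}$$
Since $W^2=(1+p)^2+(f_1-f_2)^2$, it follows that $1+p\le W\le4$. This alone gives (1).

To do better we use the fact that flux requires current. In the gauge $d^\dagger A=0$, integration by parts with ${\rm Ric}=4g$ gives the standard Bochner identity
$$\langle|F|^2\rangle=8\langle|A|^2\rangle+\tfrac12\langle|\nabla_aA_b+\nabla_bA_a|^2\rangle .\tag{11}$$
In (4) we now estimate $4v\cdot A\le\alpha|v|^2+4|A|^2/\alpha$, and apply (10) and (11). For every $\alpha>0$ this yields
$$\Big\langle F\cdot H-\frac{|F|^2}{2\alpha}-\alpha\Big(1-\frac{W^2}{16}\Big)\Big\rangle\le0 .\tag{12}$$

Suppose first that the flux is self-dual, meaning $f_1=f_2$ at each point. This is the instantonic case of [5], in which the D5 and D1 energies add, but now with an arbitrary profile. Then $W=1+p$ and $F\cdot H=|F|^2=2p$. Taking $\alpha=1$ gives $\langle p+(1+p)^2/16\rangle\le1$, and by convexity $q+(1+q)^2/16\le1$. **Every self-dual flux thus obeys**
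$$q\le4\sqrt6-9,\qquad\text{that is,}\qquad n^2\le(4\sqrt6-9)\,\frac{g_sN}{8\pi}\quad\text{on }S^5 .\tag{13}$$

The solution of section 2 attains this bound. Conversely, equality forces $v=2A$ to be a Killing vector of constant length. On $S^5$ such a vector is a Hopf field, so the extremal flux and current are unique up to isometries.

For a general flux we take $\alpha=2$. Since $|F|^2=W^2-1-p^2$, the integrand of (12) equals $2(p-1)+\Theta$, with
$$\Theta=W+\frac{p^2-1}{W}-\frac{W^2}8+\frac{1+p^2}4-2p .$$
At fixed $p$, $\Theta$ is concave on $1+p\le W\le4$. Indeed, $\partial_W^2\Theta=2(p^2-1)/W^3-\frac14$ is negative for $p\le1$, and at most $-(p-3)^2/4(1+p)^2$ for $p>1$. At the ends of the interval,
$$\Theta\big|_{W=1+p}=\frac{(p-1)^2}8,\qquad\Theta\big|_{W=4}=\frac{(p-2)^2}2 .$$
Hence $\Theta\ge0$. **Whatever its profile, the flux obeys**
$$q\le1,\qquad\text{that is,}\qquad n^2\le\frac{g_sN}{8\pi}\quad\text{on }S^5 .\tag{14}$$
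This is three times stronger than (1). We do not know whether flux that is not self-dual can exceed $q_*$.

## 4 Fluctuations of the brane and the strings

We now perturb the solution of section 2, keeping the trajectories of the quarks fixed. In [7] the gauge field and the positions of the strings on $S^5$ were frozen, and the string fluctuations were not tied to those of the brane. Here all bosonic fields vary, and the endpoints slide freely on the deformed brane.

We use coordinates rotating with the strings, in which the solution is time independent, and the gauge $\delta A_t=0$. The linearised Gauss constraint is then a constant of motion, so it holds automatically for any mode $e^{st}$ with $s\ne0$. Each string is parametrised by $u=\sigma+\delta u_e(t)\rho(\sigma)$, where $\delta u_e$ is the displacement of its endpoint and $\rho$ is a fixed cut-off function with $\rho(u_0)=1$.

The quadratic Lagrangian for the fluctuations $\phi$ has the form
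$$\mathcal L_2=T(\dot\phi)+C(\phi,\dot\phi)-U(\phi),$$
with $C$ antisymmetric. The kinetic form $T$ is positive definite. The brane contributes
$$\frac c{2u_0}\Big\langle|\dot Z|^2+\delta\dot A_\xi^2+\frac{|\delta\dot A_\perp|^2}{1+q}\Big\rangle,\qquad Z=(\delta u/u_0,\;u_0\,\delta\vec x),$$
where $\perp$ means orthogonal to $\xi$. The Nambu-Goto Lagrangian is strictly convex in the velocity normal to the string. Since $T+U$ is conserved, $U\ge0$ excludes exponentially growing modes. The form $U$ is the second-order part of the potential $V=-\mathcal L$, evaluated on time-independent configurations.

We begin with the brane. In the rotating frame the two terms of (2) linear in $A$ leave $\omega\langle A_\xi\rangle=\frac\omega4\langle J\cdot F\rangle$. Therefore
$$V_{D5}=\frac14\Big\langle\sqrt{u^2-\omega^2}\sqrt{\frac{\det(h+F)}{\det g}}-\omega\,J\cdot F\Big\rangle,\qquad h=g+\frac{\omega^2\eta^2}{u^2-\omega^2}+\frac{du^2}{u^2}+u^2d\vec x^{\,2}.$$
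The last two terms of $h$ are already quadratic in the fluctuations. They contribute
$$\frac{u_0}8\big\langle|\nabla_\perp Z|^2+(1-q^2)|\nabla_\xi Z|^2\big\rangle .\tag{15}$$

Without them, the integrand is $uW(\hat F)-\omega J\cdot\hat F$, where $\hat F$ is $F$ with its $\xi$ leg rescaled by $\sqrt{1-\omega^2/u^2}$. Let $\Sigma$ be the sum of the skew eigenvalues of $\hat F$, and $\hat p\le\Sigma^2/4$ their product. Then $J\cdot\hat F\le\Sigma$. Near our solution $\Sigma<2$, so $W^2=(1-\hat p)^2+\Sigma^2\ge(1+\Sigma^2/4)^2$. This gives the pointwise inequality
$$uW(\hat F)-\omega J\cdot\hat F\ \ge\ u\Big(1+\frac{\Sigma^2}4\Big)-\omega\Sigma\ \ge\ u-\frac{\omega^2}u .\tag{16}$$
Equality holds for constant $u$ and $F=(\omega/u)J$. This one inequality controls all modes of the gauge field.

Next, the potential of a string is its length in the metric
$$(1-\omega^2/u^2)(du^2+u^4d\vec x^{\,2})+(u^2-\omega^2)\,g_\perp+u^2\eta^2 .$$
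With $u$ as parameter, the length is strictly convex in the slopes, so (6) minimises it for fixed ends. Let $D(u,r)$ be the renormalised length of the profile (6) that starts at height $u$ and spans a distance $r$. On our solution $\partial_uD=-c$ and $\partial_rD=P$.

Along the string the length element is $dl=(u^2-\omega^2)du/\mathcal R$. The minimal cost of displacing the endpoint by $\zeta$ in $X$ is therefore
$$\frac{|\zeta_\perp|^2}{2\int dl/(u^2-\omega^2)}+\frac{\zeta_\xi^2}{2\int dl/u^2}=\frac{u_0}2\Big(\frac{|\zeta_\perp|^2}{K_0}+\frac{\zeta_\xi^2}{K_0-qK_2}\Big).$$

The displaced endpoint must also stay on the deformed brane. Its position in $AdS_5$ is thus shifted by $Z+\zeta\cdot\nabla Z$. The second term changes $D$ by $-u_0\,\zeta\cdot\nabla(m\cdot Z)$, where $m=(c,\beta\hat n)$. Minimising over $\zeta$ leaves
$$-\frac{u_0}2\Big(K_0|\nabla_\perp(m\cdot Z)|^2+(K_0-qK_2)|\nabla_\xi(m\cdot Z)|^2\Big).$$
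The average of $m_Im_J$ over $\hat n$ is diagonal, with entries $\mu_I=c^2$ for the $u$-direction and $\mu_I=\beta^2/3$ for the $\vec x$-directions.

The terms without gradients combine into the function
$$\mathcal V(u,\vec x)=\frac14\Big(u-\frac{\omega^2}u\Big)+\int\frac{d^2\hat n}{4\pi}\,D\big(u,|\ell\hat n-\vec x|\big).$$
Its Hessian at $(u_0,0)$ has no mixed terms, by isotropy. Adding (15), we arrive at
$$\begin{aligned}U\ge{}&\frac12\big\langle\mathcal V_{uu}\,\delta u^2+\mathcal V_{xx}|\delta\vec x|^2\big\rangle\\&+\frac{u_0}2\sum_I\Big\langle\Big(\frac14-K_0\mu_I\Big)|\nabla_\perp Z_I|^2+\Big(\frac{1-q^2}4-(K_0-qK_2)\mu_I\Big)|\nabla_\xi Z_I|^2\Big\rangle .\end{aligned}\tag{17}$$

For $q<q_*$, the distance $\int_u^\infty r'$ in (6) increases with $P$ and decreases with $u$. Hence $D_{rr}>0$ and $D_{ur}>0$, and in particular $\mathcal V_{xx}=\frac13(D_{rr}+2P/\ell)>0$. Differentiating $\mathcal V_u=0$ along the family of solutions at fixed $\omega$ gives $\mathcal V_{uu}\,du_0+D_{ur}\,d\ell=0$. Since $u_0=\omega/\sqrt q$ decreases with $q$,
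$${\rm sign}\,\mathcal V_{uu}={\rm sign}\,\Gamma'(q),\qquad\Gamma(q)\equiv\omega\ell=\sqrt q\,\beta K_2 .\tag{18}$$
At $q=q_*$ one finds directly that $u_0\mathcal V_{uu}=-q/2-q/c<0$.

There are two sectors in which $U$ can be negative. Each contains a single amplitude $a(t)$ for the position of the brane.

(i) Take $\delta u=a$ and $\delta A=\frac12\delta f(t)\,\eta$. Let all strings move identically, along $\hat n$ and $\xi$. These fluctuations close under the linearised equations. At $a=1$ the minimum of $U$ is $\frac12\mathcal V_{uu}$, which is negative if $\Gamma'<0$.

(ii) Take $\delta u=\delta A=0$ and $\delta\vec x=a\,\vec e\,Y$, where $\vec e$ is a unit vector and
$$-\nabla^2Y=\Lambda Y,\qquad\nabla_\xi Y=0,\qquad\langle Y^2\rangle=1 .$$
Such functions exist with arbitrarily large $\Lambda$, because the closure of the Reeb flow is a torus of dimension at most three. On $S^5$ they are the harmonics of $CP^2$. Displace the strings along
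$$Y\vec e,\qquad(\vec e\cdot\hat n)Y\hat n,\qquad(\vec e\cdot\hat n)Y\xi,\qquad(\vec e\cdot\hat n)\nabla Y,\qquad(\vec e\cdot\hat n)J\nabla Y,$$
with coefficients depending on $(t,\sigma)$. This sector also closes. An $SO(3)$ vector cannot source $\delta u$ or $\delta A$, and the force on $\delta\vec x$ is proportional to $\vec e\,Y$ because $\nabla\cdot(J\nabla Y)\propto\nabla_\xi Y=0$. At $a=1$ the minimum of $U$ is
$$\tfrac12\mathcal V_{xx}+\tfrac12u_0^3\Lambda\Big(\frac14-\frac{K_0\beta^2}3\Big),$$
which is negative for large $\Lambda$ if $K_0\beta^2>\frac34$.

In a rotating system, negative energy need not imply growth. Here it does, by a version of the Kelvin-Tait-Chetaev argument. In either sector, $U$ restricted to $a=0$ is positive and equivalent to the squared norm $\int(u^4|\delta\vec x{\,}'|^2+u^2|\zeta'|^2)\,du$, plus $\delta f^2$ in case (i). At large $u$ the coefficients of $T$ are $O(1)$ for $\delta\vec x$ and $O(u^{-2})$ for $\zeta$, and those of $C$ are $O(u^{-2})$. Both forms are therefore bounded in this norm, by Hardy's inequality.

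Now look for a mode $e^{st}\phi$ with real $s\ge0$ and $a=1$. Because $C$ is antisymmetric, the Lax-Milgram theorem solves all equations except the one for $a$. The solution $\phi_s$ is unique and continuous in $s$. Contracting the equations with $\phi_s$ shows that the remaining one is
$$s^2T(\phi_s)+U(\phi_s)=0 .$$
At $s=0$ the left side is the minimum of $U$, which is negative. It tends to $+\infty$ with $s$, since $T(\phi_s)$ is at least the kinetic term of $a$. So there is a root $s>0$. **The vertex has a growing mode whenever $\Gamma'<0$ or $K_0\beta^2>\frac34$.**

## 5 A window for the magnetic flux

It remains to locate these two instabilities, and to show that (17) is non-negative between them. With $w=z^2$ and $\kappa=1+c/2$, we have
$$\Delta=(1-w)\big(1+(1-q)w\big)+c^2w^2,\qquad\partial_q\Delta=\kappa w^2-w\le\frac c2w^2,\qquad\partial_q^2\Delta\ge0 .$$
The quadratic $\Delta+3\partial_q\Delta$ equals $1$ at $w=0$ and has discriminant $\frac34(q^2-1)<0$. It follows that
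$$-\frac13<\frac{\partial_q\Delta}\Delta\le\frac2{1+q},\qquad\text{and hence}\qquad-\frac1{1+q}\le\frac{K_m'}{K_m}<\frac16 .\tag{19}$$

We start with the lower threshold. Since $(\ln\beta^2)'\le-\frac65$, the product $K_0\beta^2$ is strictly decreasing. We define $q_-$ by
$$K_0\beta^2=\tfrac34 .\tag{20}$$
At $q=\frac14$ we have $\beta^2=167/256$. The first four terms of the positive binomial series of $\Delta^{-1/2}$ give $K_0>1+0.106+0.039+0.020$, so $K_0\beta^2>0.759$.

In the other direction, concavity in $w$ gives $\Delta\ge1-(1-c^2)w$, and therefore
$$K_0\le\frac{\arccos c}{\sqrt{1-c^2}}\le\frac\pi2 .\tag{21}$$
At $q=0.32$ we have $c=0.33$, $\beta^2=0.5711$ and $K_0<1.308$, so $K_0\beta^2<0.748$. Thus $0.25<q_-<0.32$.

We turn to the upper threshold. From (19) and $\partial_q^2\Delta\ge0$ we get $\partial_q^2\Delta^{-1/2}\le3\Delta^{-1/2}$, so that $(\ln K_2)''\le3$. Hence
$$(\ln\Gamma^2)''\le-\frac1{q^2}-\frac1{(q_*-q)^2}+6\le-\frac8{q_*^2}+6<0 .$$
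As $\Gamma$ vanishes at $0$ and $q_*$, it has exactly one critical point, a maximum, which we call $q_+$. To locate it, write
$$(\ln\Gamma^2)'=b(q)+\frac{2K_2'}{K_2},\qquad b(q)=\frac1q-\frac{18+2q}{15-18q-q^2}.$$
Since $b(0.43)<-0.34$, (19) gives $q_+<0.43$.

For a lower estimate, keep only the region $w>1/\kappa$ in $2K_2'=-\int z^2\,\partial_q\Delta\,\Delta^{-3/2}dz$, and use $\Delta\ge c^2$. This gives
$$2K_2'\ge-\frac1{2c^3}\int_{1/\kappa}^1(\kappa w-1)\,dw=-\frac2{(1+q)(9+q)} .$$
The binomial series gives $K_2\ge\frac13+\frac q{10}+\frac{\beta^2}{14}$. At $q=0.37$ these imply $2K_2'/K_2>-0.39$, while $b>0.41$. Thus $0.37<q_+<0.43$.

Finally, let $q_-\le q\le q_+$. Then $\mathcal V_{uu}\ge0$ by (18), and we check the gradient terms of (17).

- For the $u$-direction, (21) gives $K_0c^2<0.201<\frac14(1-q^2)$, so both coefficients are positive.
- For the $\vec x$-directions, the coefficient of $|\nabla_\perp Z_I|^2$ is non-negative by (20).
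- For the last coefficient, note that $K_2\ge K_0/3$, because $z^2$ and $\Delta^{-1/2}$ both increase with $z$. It is therefore enough to show that
$$K_0\beta^2\,\frac{1-q/3}{1-q^2}\le\frac34 .$$
For $q_-\le q\le\frac13$ this follows from (20). For $\frac13\le q\le0.43$ the left side decreases, since its logarithmic derivative is below $\frac16-\frac65-\frac13+1.06<0$.

Hence $U\ge0$ in this range. Combining this with section 4, we conclude that **the magnetised vertex has no exponentially growing mode if and only if**
$$q_-\le q\le q_+,\qquad0.25<q_-<0.32,\qquad0.37<q_+<0.43 .\tag{22}$$
The thresholds are the same for every Sasaki-Einstein space. A simple stable example is $q=\frac13$, with $c=\frac13$ and $\beta^2=\frac59$. The upper limit is about a seventh of (1), and well below the value $1.15$ of [7, 8]. It occurs where $\omega\ell$ is largest; a similar maximum was found for the rotating meson in [9].

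The lower limit has no counterpart in the earlier work. At $q=0$ it shows that the static vertex of [4], with the directions $\hat n$ isotropic at each point of $X$, is unstable. On a rippled brane, strings pulling one way slide to the crests, while those pulling the other way slide to the troughs. No net charge builds up, so the electric field does not resist the motion. Flux reduces the sideways pull $\beta$ until the tension of the brane wins. The eigenvalue $\Lambda$ at which this instability sets in is independent of $N$ and $\lambda$, so it lies within the range of validity of (2).

These results concern the classical action (2). The bounds (13) and (14) assume an undeformed brane with topologically trivial flux, and (22) concerns linear stability. We have not derived the rotating vertex from the non-Abelian D1-brane action used in [5]. On the gauge theory side its quarks have scalar couplings that rotate in time, and the interpretation of such Lorentzian Wilson lines is subtle [9].
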